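\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\allowdisplaybreaks

\begin{document}

\title{On minimal Banach spaces without subsymmetric sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mixed Tsirelson space of Argyros and Deliyanni is minimal. This answers a question of Dilworth, Ferenczi, Kutzarova and Odell, who asked for a minimal asymptotic $\ell_p$ space, $p<\infty$, that does not embed into $\ell_p$. For every $1\le p\le\infty$ we then construct a reflexive asymptotic $\ell_p$ space, uniformly convex if $1<p<\infty$, which is complementably minimal and contains no subsymmetric basic sequence. Nevertheless, all subsequences of its unconditional basis span isomorphic spaces.
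\end{abstract}

\maketitle

\section{Introduction}

One aim of Banach space theory is to find a short list of classes such that every infinite-dimensional space has a subspace in one of them. Tsirelson \cite{T} showed that $c_0$ and the spaces $\ell_p$ do not suffice. In the list of Gowers \cite{G}, refined by Ferenczi and Rosendal \cite{FR2}, their place is taken by the minimal spaces. An infinite-dimensional Banach space $X$ is \emph{minimal} if each of its infinite-dimensional closed subspaces contains an isomorphic copy of $X$. It is \emph{complementably minimal} if the copy can always be chosen complemented in $X$. Few such spaces are known, and one would like to know what structure they must have.

Minimality is closely tied to \emph{subsymmetric} sequences, that is, unconditional basic sequences equivalent to each of their subsequences. Pelczar \cite{P} proved that a space saturated with subsymmetric sequences has a minimal subspace. The complementably minimal spaces known to us from the literature all have subsymmetric bases: they are $c_0$, $\ell_p$, Schlumprecht's space \cite{S,AS} and its relatives \cite{CKKM}. A different example is Tsirelson's original space $T^*$, which is minimal \cite{CJT} and has no subsymmetric sequence. Casazza, Dilworth, Kutzarova and Motakis \cite{CDKM} used the rigid block structure of $T^*$ to show that its subsymmetrization has exactly one subsymmetric sequence up to equivalence. The minimality of $T^*$, however, depends on the fact that blocks supported far out span copies of $\ell_\infty^n$. Its dual has no minimal subspace at all \cite{CO}.

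A basis is \emph{asymptotic $\ell_p$} if, for some $C$ and every $n$, any $n$ successive normalized blocks supported sufficiently far out are $C$-equivalent to the unit vector basis of $\ell_p^n$. It is \emph{strongly} asymptotic $\ell_p$ if the same holds for disjointly supported vectors. Dilworth, Ferenczi, Kutzarova and Odell \cite{DFKO} proved that a minimal space with a strongly asymptotic $\ell_p$ basis, $p<\infty$, embeds into $\ell_p$. They also proved that a complementably minimal one is isomorphic to $\ell_p$, or to $c_0$ when $p=\infty$. They asked whether there is a minimal asymptotic $\ell_p$ space, $1\le p<\infty$, which does not embed into $\ell_p$ \cite[Question 2]{DFKO}. They singled out the mixed Tsirelson space of Argyros and Deliyanni \cite{AD} as an undecided case.

We answer this question for every $p$. We first show that the Argyros--Deliyanni space is minimal (Theorem \ref{thm:AD}). We then construct, for $1\le p<q\le\infty$, a $p$-convex and $q$-concave asymptotic $\ell_p$ space $Z$ such that $Z$ and $Z^*$ are complementably minimal and contain no subsymmetric sequence (Theorem \ref{thm:main}). Thus both results of \cite{DFKO} fail without the word ``strongly''. To our knowledge these are the first complementably minimal spaces without subsymmetric sequences, and the first minimal spaces of finite cotype without them. Every subsequence of the basis of $Z$ spans a space isomorphic to $Z$.

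As in \cite{CJT}, we cut the basis into long intervals and copy each interval into the next one. The obstacle noted in \cite{DFKO} is that the norm of a sum of blocks in a mixed Tsirelson space is not determined by the norms of the blocks. We show that it is determined by finitely many auxiliary norms of each block, and that all these norms can be copied simultaneously. The copies consist of interlaced repeated averages, of the kind used in \cite{ADKM} (see also \cite{KL}) to produce $\ell_\infty^n$. The idea of building a dense list of finite-dimensional norms into an implicit equation comes from Odell and Schlumprecht \cite{OS}. The passage to uniformly convex spaces by interpolation follows \cite{CKKM}.

Section \ref{sec:norms} contains the definitions and the blocking principle. Section \ref{sec:sub} reduces arbitrary subspaces to subsequences of the basis. The two main theorems are proved in Sections \ref{sec:AD} and \ref{sec:compl}, and the last section collects some consequences.

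\section{Mixed Tsirelson norms and a blocking principle}\label{sec:norms}

Scalars are real, and $(e_i)$ is the unit vector basis of $c_{00}$. Products and powers of vectors are taken coordinatewise. For $E\subset\N$, $Ex$ is the restriction of $x$ to $E$, and for $\mu\ge0$ we put $\mu(E)=\|E\mu\|_{\ell_1}$. Intervals may be empty or infinite. A \emph{lattice seminorm} is a seminorm $\rho$ with $\rho(x)\le\rho(y)$ whenever $|x|\le|y|$. For such a $\rho$ on $c_{00}$ and $a\in\N$ define
\begin{gather*}
\cA_a\rho(x)=\sup\Big\{\sum_{l=1}^a\rho(E_lx)\colon E_1<\dots<E_a\text{ intervals}\Big\},\\
\cS_a\rho(x)=\cA_a\rho([a,\infty)x),\qquad \cS\rho=\sup_a\cS_a\rho.
\end{gather*}
These are lattice seminorms. The operations are monotone, positively homogeneous and subadditive in $\rho$, and $\cS$ fixes the $\ell_1$ norm. Moreover,
\begin{equation}\label{eq:comm}
\rho\le\cS\rho,\qquad \cA_c\cA_d\rho\le\cA_{cd}\rho,\qquad \cS\cA_c\rho\le\cA_c\cS\rho.
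\end{equation}
For the last inequality, divide $ac$ successive intervals in $[a,\infty)$ into $c$ groups of $a$. The iterate $\cS^k\rho(x)$ is the supremum of $\sum_l\rho(E_lx)$ over the families of intervals admissible for the Schreier family $S_k$. We write $\sigma_k=\cS^k\|\cdot\|_\infty$ for $k\ge0$, and $\sigma_k=0$ for $k<0$. Thus $\cS^n\sigma_k\le\sigma_{k+n}$ for all $k$.

Fix integers $m_j,n_j,t_j$ satisfying lacunarity conditions of the kind imposed in \cite{AD}:
\[
m_0=2,\quad n_0=1,\qquad m_j\ge m_{j-1}^2,\quad 2^{t_j}\ge m_j^2,\quad n_j>t_jn_{j-1}\quad(j\ge1).
\]
Note that $n_j/\log m_j\to\infty$ and $\sum_{h\ge j}1/m_h\le2/m_j$.

A \emph{scheme} consists of a partition of $\{0,1,2,\dots\}$ into finite intervals $J_0<J_1<\cdots$, integers $0\le K_r\le r$, and lattice norms $G^r_s\le\|\cdot\|_{\ell_1}$ on $\R^{J_r}$ for $0\le s\le K_r$. We require that $J_r$ be a singleton and $G^r_0=|\cdot|$ for $r=0$ and for infinitely many other $r$. Put $\delta_r=\sum_{j\in J_r}1/m_j$, so that $\delta_r\le1/2$. For $s\le K_r$ and $a\in\N$ let
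\[
\Omega_{r,s,a}\rho(x)=G^r_s\Big(\big(m_j^{-1}\cS_a\cS^{n_j-s-1}\rho(x)\big)_{j\in J_r}\Big).
\]
This is a lattice seminorm bounded by $\sum_{j\in J_r}m_j^{-1}\cS^{n_j}\rho$. Start from $\|\cdot\|_\infty$ and repeatedly replace $\rho$ by $\max\{\|\cdot\|_\infty,\sup_{r,s,a}\Omega_{r,s,a}\rho\}$. The resulting norms increase to a lattice norm $\|\cdot\|\le\|\cdot\|_{\ell_1}$ with
\[
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{r,s,a}\Omega_{r,s,a}\|\cdot\|(x)\Big\}.
\]
Let $X$ be the completion of $(c_{00},\|\cdot\|)$. We shall prove upper estimates for the norm \emph{by induction}: we check them for $\|\cdot\|_\infty$, and show that they pass from a lattice seminorm $\rho\le\|\cdot\|$ to every $\Omega_{r,s,a}\rho$.

The auxiliary norms are $N_k=\cS^k\|\cdot\|$, $k\ge0$. The requirement on the scheme gives
\begin{equation}\label{eq:N}
N_k\le N_{k+1}\le2N_k,\qquad N_{n_j}\le m_jN_0\ \text{ for infinitely many }j.
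\end{equation}
Also $N_k\le\|\cdot\|_{\ell_1}$ and $N_k(e_i)=1$. The simplest scheme has $J_r=\{r\}$, $K_r=0$ and $G^r_0=|\cdot|$ for all $r$. It gives the Argyros--Deliyanni space $T[(S_{n_j},1/m_j)_j]$, in which
\[
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_jm_j^{-1}N_{n_j}(x)\Big\}.
\]
Unless a scheme is specified, our statements hold for all schemes.

For $b\in\N$ let $\kappa(b)=\max\{n_j\colon j\in J_r,\ \delta_r>1/b\}$, with $\max\emptyset=0$. The following is our blocking principle.

\begin{prop}\label{prop:block}
Let $I_1<I_2<\cdots$ be nonempty finite intervals, $b_n=\max I_n$ and $b_0=1$. Assume that $\min I_{n+1}\ge4b_n$ for $n\ge1$. If $x_n,y_n$ are supported in $I_n$ and
\[
N_k(y_n)\le N_k(x_n)\qquad\text{for all }k\le\kappa(b_{n-1}),
\]
then $\|\sum_{n\le L}y_n\|\le4\|\sum_{n\le L}x_n\|$ for every $L$.
\end{prop}

\begin{proof}
For a finite interval $D$ put $x_D=\sum_{n\in D}x_n$, and define $y_D$ likewise. Let $B_k(D)$ be the maximum of $N_k(x_{D'})+N_k(x_{D''})$ over subintervals $D'<D''$ of $D$. Call $D$ \emph{$k$-good} if $k\le\kappa(b_{n-1})$ for all $n\in D$. We prove by induction that $\|y_D\|\le2B_0(D)$ for all $D$, which suffices. The estimate is clear for $\|\cdot\|_\infty$. Assume that it holds for $\rho\le\|\cdot\|$. We first show that
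\begin{equation}\label{eq:Bk}
\cS^k\rho(y_D)\le2B_k(D)\qquad\text{if $D$ is $k$-good.}
\end{equation}

Suppose that \eqref{eq:Bk} holds for some $k$. We claim that, for $k$-good $D\subset(n,\infty)$ and $a\le b_n$,
\begin{equation}\label{eq:tail}
\cS_a\cS^k\rho(y_D)\le2\,\cS_{4b_n}N_k(x_D).
\end{equation}
Let $E_1<\dots<E_a$ be intervals and $D_l=\{h\in D\colon I_h\subset E_l\}$. Let $H$ be the set of $h\in D$ such that $I_h$ meets some $E_l$ without being contained in it. Then $|H|\le2a$. For $h\in H$,
\[
\sum_l\cS^k\rho(E_ly_h)\le N_{k+1}(y_h)\le2N_k(y_h)\le2N_k(x_h).
\]
Hence $\sum_l\cS^k\rho(E_ly_D)\le2\sum_lB_k(D_l)+2\sum_{h\in H}N_k(x_h)$. The right side is twice a sum of $N_k$-norms of restrictions of $x_D$ to at most $4a$ disjoint intervals in $[4b_n,\infty)$. This proves \eqref{eq:tail}.

Now let $D$ be $(k+1)$-good and $a\in\N$. Let $n\ge1$ be least with $b_n\ge a$. The vectors $y_h$ with $h<n$ are supported before $a$, so \eqref{eq:tail} gives
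\[
\cS_a\cS^k\rho(y_D)\le N_{k+1}(x_{D\cap\{n\}})+2N_{k+1}(x_{D\cap(n,\infty)})\le2B_{k+1}(D).
\]
Thus \eqref{eq:Bk} and \eqref{eq:tail} hold for all $k$.

Finally, consider $\Omega=\Omega_{r,s,a}\rho$. Let $n\ge1$ be least with $b_n\ge a$ and $b_n>1/\delta_r$. The vector $y'=y_{D\cap[1,n)}$ is supported before $a$ or in $[1,1/\delta_r]$. In the first case $\Omega(y')=0$, and in the second $\Omega(y')\le\delta_r\|y'\|_{\ell_1}\le\|y'\|_\infty$. Also $\Omega(y_n)\le\|y_n\|\le\|x_n\|$. The interval $D''=D\cap(n,\infty)$ is $n_j$-good for all $j\in J_r$. By \eqref{eq:tail},
\[
\Omega(y_{D''})\le2\,\Omega_{r,s,4b_n}\|\cdot\|(x_{D''})\le2\|x_{D''}\|.
\]
Altogether $\Omega(y_D)\le2\max_{h\in D,\,h\le n}\|x_h\|+2\|x_{D''}\|\le2B_0(D)$.
\end{proof}

We also need versions of two standard tools from \cite{AD}. For $j\ge1$ put
\[
R_j=\sum_{t=0}^\infty2^{-t}\sigma_{tn_{j-1}}.
\]
Shifting the series, and splitting it after $t=t_j$, we obtain
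\begin{equation}\label{eq:R}
\cS^kR_j\le2R_j\quad(k\le n_{j-1}),\qquad R_j\le2\sigma_{n_j-1}+m_j^{-2}\|\cdot\|_{\ell_1}.
\end{equation}

\begin{lemma}\label{lem:rough}
If $j\ge1$ and $k\le n_{j-1}$, then $N_k\le2R_j+4m_j^{-1}\|\cdot\|_{\ell_1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:R} it is enough to show that $\|\cdot\|\le R_j+4m_j^{-1}\|\cdot\|_{\ell_1}$. This bound holds for $\|\cdot\|_\infty$. If it holds for $\rho\le\|\cdot\|$, then
\[
\Omega_{r,s,a}\rho\le\sum_{h\in J_r,\,h<j}\frac1{m_h}\Big(2R_j+\frac4{m_j}\|\cdot\|_{\ell_1}\Big)+\sum_{h\ge j}\frac1{m_h}\|\cdot\|_{\ell_1}\le R_j+\frac4{m_j}\|\cdot\|_{\ell_1}.\qedhere
\]
\end{proof}

Let $M\subset\N$ be infinite. Thin it out so that consecutive elements have ratio at least $4$. A \emph{tree in $M$} of height $0$ with root $v\in M$ is the set $\{v\}$. A tree of height $L\ge1$ with root $v$ consists of $v$ followed by $v$ successive trees of height $L-1$, whose roots are the children of $v$. Let $I(w)$ be the smallest interval containing the node $w$ and its descendants. Give the root mass $1$, and divide the mass of each node equally among its children. We denote by $\mu^n$ the resulting probability vector on level $n$, the root being on level $0$.

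\begin{lemma}\label{lem:tree}
In a tree of height $L$ with root $v$ the following hold.
\begin{enumerate}
\item $\sigma_{n-1}(\mu^n)\le2/v$ for $1\le n\le L$.
\item $\mu^n(E)\le\mu^L(E)+\|E\mu^n\|_\infty$ for every interval $E$.
\item If $D$ is the set of descendants of $w$ lying $k\ge1$ levels below $w$, then
$\sum_{w'\in D}\rho(I(w')x)\le\cS_w\cS^{k-1}\rho(I(w)x)$ for every lattice seminorm $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for $n=1$. For $n\ge2$ write $\mu^n=v^{-1}\sum_w\mu_w^{n-1}$, where $w$ runs over the children of $v$ and $\mu_w^{n-1}$ belongs to the tree with root $w$. Fix $a$. The first $w$ with $\max I(w)\ge a$ satisfies $\cS_a\sigma_{n-2}(\mu_w^{n-1})\le1$, and the earlier children contribute nothing. By induction each later $w$ contributes at most $2a/w$. These later children are at least $4a,16a,\dots$, so $\cS_a\sigma_{n-2}(\mu^n)\le2/v$.

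(2) Every node $w\in E$ of level $n$, except perhaps the last, has $I(w)\subset E$ and $\mu^L(I(w))=\mu^n(\{w\})$.

(3) Use induction on $k$ and the fact that $w$ has $w$ children.
\end{proof}

\section{Every subspace contains a copy of a subsequence of the basis}\label{sec:sub}

We treat $X$ together with its Calder\'on products with classical spaces. Fix $1\le p<q\le\infty$, let $p'$ be conjugate to $p$, and put $\alpha=1/p-1/q$. For $z\in c_{00}$ define
\[
\Lambda_k(z)=\inf\big\{N_k(x)^\alpha\|y\|_{\ell_q}\colon x,y\in c_{00},\ x,y\ge0,\ |z|\le x^\alpha y\big\}.
\]
We may take $x$ and $y$ supported in $\supp z$, and the infimum is attained. If $\lambda_l\ge0$ and $\sum\lambda_l=1$, H\"older's inequality gives
\[
\Big(\sum\lambda_l(x_l^\alpha y_l)^p\Big)^{1/p}\le\Big(\sum\lambda_lx_l\Big)^\alpha\Big(\sum\lambda_ly_l^q\Big)^{1/q},
\]
with the usual modification for $q=\infty$. Hence $\Lambda_k$ is a lattice norm which is $p$-convex with constant $1$. It is also $q$-concave with constant $1$. Indeed, if $(\sum|z_l|^q)^{1/q}\le x^\alpha y$, then the vectors $y_l=|z_l|/x^\alpha$ satisfy $\sum\|y_l\|_{\ell_q}^q\le\|y\|_{\ell_q}^q$.

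Let $Z$ be the completion of $c_{00}$ under $\|\cdot\|_Z=\Lambda_0$. For $M\subset\N$ let $Z_M$ be the closed span of $(e_i)_{i\in M}$ in $Z$, and define $X_M$ likewise. Note that $Z=X$ when $p=1$ and $q=\infty$. Another application of H\"older's inequality gives
\begin{equation}\label{eq:lowerp}
\Big(\sum_{l=1}^a\Lambda_k(E_lz)^p\Big)^{1/p}\le\Lambda_{k+1}(z)\qquad(a\le E_1<\dots<E_a).
\end{equation}
By \eqref{eq:N} we have $\Lambda_1\le2\Lambda_0$. So the normalized $1$-unconditional basis $(e_i)$ of $Z$ is asymptotic $\ell_p$, and by duality $(e_i^*)$ is asymptotic $\ell_{p'}$.

For results related to the next proposition see \cite{AS,KLMT}.

\begin{prop}\label{prop:ris}
Let $Y$ be the span of a block sequence of $(e_i)$, respectively of $(e_i^*)$. There are a set $M=\{i_1<i_2<\cdots\}$ and block sequences $(w_n)$ in $Z$ and $(f_n)$ in $Z^*$ with $w_n\in Y$, respectively $f_n\in Y$, such that
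\[
Ve_{i_n}=w_n,\qquad Qz=\sum_nf_n(z)e_{i_n}
\]
define bounded operators $V\colon Z_M\to Z$ and $Q\colon Z\to Z_M$ with $QV=\mathrm{Id}$.
\end{prop}

By a \emph{pair} we mean finitely supported $w\in Z$ and $f\in Z^*$ such that $f(w)=1$, with $w\in Y$ in the first case and $f\in Y$ in the second. The next lemma is a blocking argument of James type.

\begin{lemma}\label{lem:flat}
For every $K$ there are pairs $(w,f)$, supported arbitrarily far out, with $\Lambda_K(w)\le2$ and $\|f\|_{Z^*}\le2$.
\end{lemma}

\begin{proof}
Say that a pair has \emph{type} $(k,\beta)$ if $\|w\|_Z\le1$ and $|f|\le\beta^{-1}\Lambda_k$ on $c_{00}$. Pairs of type $(0,1)$ exist arbitrarily far out. Suppose that pairs of type $(k,\beta)$ do. To each of them attach $x,y\ge0$, supported in $\supp w$, with $|w|\le x^\alpha y$, $\|x\|\le1$ and $\|y\|_{\ell_q}\le1$.

The \emph{average} of $\ell$ successive quadruples $(w_c,f_c,x_c,y_c)$ supported after $\ell$ is
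\[
(w,f,x,y)=\Big(\ell^{-1/p}\sum w_c,\ \ell^{-1/p'}\sum f_c,\ \ell^{-1}\sum x_c,\ \ell^{-1/q}\sum y_c\Big).
\]
Again $(w,f)$ is a pair, $|w|\le x^\alpha y$ and $\|y\|_{\ell_q}\le1$. If $|f_c|\le\beta^{-1}\Lambda_n$ for all $c$, then $|f|\le\beta^{-1}\Lambda_{n+1}$ by \eqref{eq:lowerp}.

We claim that, for all $n\ge0$, $a\in\N$ and $\varepsilon>0$, one can obtain by $n+1$ rounds of averaging quadruples arbitrarily far out with $\cA_aN_n(x)\le1+\varepsilon$. All but the first of the $x_c$ that meet an interval have $\min\supp x_c$ in that interval. So after one round $\cA_aN_0(x)\le1+a/\ell$, which settles the case $n=0$.

For the inductive step, fix a large $\ell$. Choose $x_1<\dots<x_\ell$ with $\cA_{a_c}N_n(x_c)\le1+\varepsilon$, where $a_1=1$ and $a_c=\max\supp x_{c-1}$. Given an interval $E$ and $a'\in\N$, consider the $x_c$ that meet $E\cap[a',\infty)$. The first satisfies $\cS_{a'}N_n(Ex_c)\le N_{n+1}(x_c)\le2(1+\varepsilon)$. Each of the others has $a_c\ge a'$ and $\min\supp x_c\in E$, and satisfies $\cS_{a'}N_n(Ex_c)\le1+\varepsilon$. Hence $\cA_aN_{n+1}(x)\le(1+\varepsilon)(1+2a/\ell)$, and the claim follows.

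We thus have pairs arbitrarily far out with $\Lambda_K(w)\le2$ and $|f|\le\beta^{-1}\Lambda_{k+K+1}$. Consider the case $w\in Y$. If $\|w\|_Z\ge1/2$, a multiple of a norming functional of $w$ completes a pair as required. Otherwise $(2w,f/2)$ has type $(k+K+1,2\beta)$. Now consider the case $f\in Y$. If $\|f\|_{Z^*}\le2$, the pair is as required. Otherwise choose $w'$ supported in $\supp f$ with $\|w'\|_Z\le1$ and $f(w')=2$. Then $(w',f/2)$ has type $(k+K+1,2\beta)$.

Consequently, if the lemma fails, there is a pair of type $(s(K+1),2^s)$ for every $s$. For such a pair $2^s\le\Lambda_{s(K+1)}(w)$. By \eqref{eq:N}, for infinitely many $j$ we get $2^s\le m_j$ whenever $s(K+1)\le n_j$. This contradicts $n_j/\log m_j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ris}]
By Lemma \ref{lem:flat} we can choose inductively intervals $I_n$ as in Proposition \ref{prop:block}, and pairs $(w_n,f_n)$ supported in $I_n$, with $\Lambda_{\kappa(b_{n-1})}(w_n)\le2$ and $\|f_n\|_{Z^*}\le2$. Put $i_n=\min I_n$. Write $|w_n|\le x_n^\alpha y_n$ with $x_n,y_n$ supported in $I_n$, $N_{\kappa(b_{n-1})}(x_n)\le1$ and $\|y_n\|_{\ell_q}\le2$. Since $N_k(e_{i_n})=1$ for all $k$, Proposition \ref{prop:block} gives
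\[
\Big\|\sum a_nx_n\Big\|\le4\Big\|\sum a_ne_{i_n}\Big\|,\qquad\Big\|\sum\|I_nx\|e_{i_n}\Big\|\le4\|x\|
\]
for finitely supported $(a_n)$ and $x$. If $|\zeta_n|\le a_n^\alpha c_n$, then $|\sum\zeta_nw_n|\le(\sum a_nx_n)^\alpha(\sum c_ny_n)$. Hence $\|V\|\le8$. If $|z|\le x^\alpha y$, then $|f_n(z)|\le2\|I_nx\|^\alpha\|I_ny\|_{\ell_q}$. Hence $\|Q\|\le8$. Clearly $QV=\mathrm{Id}$.
\end{proof}

\begin{cor}\label{cor:nosub}
The space $Z$ is reflexive, and neither $Z$ nor $Z^*$ contains a subsymmetric basic sequence.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:rough} and \ref{lem:tree}(1) and by \eqref{eq:R}, every infinite set $M$ supports probability vectors $\mu$ with $\|\mu\|$ arbitrarily small. Since $\|\mu^{1/p}\|_Z\le\|\mu\|^\alpha$, no subsequence of $(e_i)$ is equivalent to the unit vector basis of $\ell_p$.

Suppose that $Z$ contains a subsymmetric sequence. Taking differences along a subsequence and perturbing, we get a subsymmetric block sequence. As the basis is asymptotic $\ell_p$, this block sequence is equivalent to the unit vector basis of $\ell_p$. The same then holds for the sequence $(w_n)$ that Proposition \ref{prop:ris} provides in its span, and hence for $(e_{i_n})$. This is a contradiction.

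In particular, $Z$ contains neither $c_0$ nor $\ell_1$, so it is reflexive by James's theorem \cite{J}. For $Z^*$ argue in the same way, using that $(f_n)$ is equivalent to $(e_{i_n}^*)$.
\end{proof}

\section{The Argyros--Deliyanni space is minimal}\label{sec:AD}

\begin{thm}\label{thm:AD}
The space $T[(S_{n_j},1/m_j)_j]$ is minimal. It is asymptotic $\ell_1$ and does not contain $\ell_1$.
\end{thm}

By Section \ref{sec:sub}, what remains is to embed $X$ into every $X_M$. The next four lemmas hold for all schemes and will be used again in Section \ref{sec:compl}.

Call a nondecreasing sequence $(g_k)_{k\ge0}$ of positive numbers \emph{closed} if
\[
G^r_s\big((g_{k+n_j-s}/m_j)_{j\in J_r}\big)\le g_k\qquad\text{for all $r$, $s\le K_r$ and $k\ge0$.}
\]
Our first lemma says that an initial segment of the sequence $(N_k(\xi))_k$ is closed up to a factor of $2$.

\begin{lemma}\label{lem:closed}
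For every $K\ge0$ there is $b(K)\in\N$, with $b(0)=1$, such that for every nonzero $\xi\in c_{00}$ supported in $[b(K),\infty)$ there is a closed sequence with $N_k(\xi)\le g_k\le2N_k(\xi)$ for $k\le K$.
\end{lemma}

\begin{proof}
Let $d=\max\{|J_r|\colon\delta_r\ge2^{-K-1}\}$, $c=d^{2K}$ and $b(K)=c^K$. Put
\[
g_k=\cA_{c^{K-k}}N_k(\xi)\quad(k\le K),\qquad g_k=g_K\quad(k>K).
\]
For $k\le K$ we have $N_k(\xi)\le g_k\le N_{k+1}(\xi)\le2N_k(\xi)$. So the sequence is nondecreasing and $g_K\le2^Kg_0$. If $k\ge K$ or $\delta_r\le2^{-K}$, the left side of the inequality defining closedness is at most $\delta_rg_K\le g_k$. We may therefore assume that $k<K$ and $|J_r|\le d$.

For lattice seminorms $\rho_j$, $j\in J_r$, let $G[\rho_j]$ denote the seminorm $x\mapsto G^r_s((\rho_j(x)/m_j)_j)$. We need three inequalities, valid for all $a\in\N$:
\begin{align}
G[\cA_a\rho_j]&\le\cA_{ad}G[\rho_j],\label{eq:r1}\\
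G[\cS_a\rho_j]&\le\cA_d\cS G[\rho_j],\label{eq:r2}\\
G[\cS\rho_j]&\le\cA_d\big(\sup_aG[\cS_a\rho_j]\big).\label{eq:r3}
\end{align}
Each $\cA_a\rho_j(x)$ is attained on a partition of $\N$ into at most $a$ intervals. The common refinement of these partitions has at most $ad$ members, so the triangle inequality gives \eqref{eq:r1}. Applying \eqref{eq:r1} to $[a,\infty)x$ and dividing the $ad$ intervals into $d$ groups gives \eqref{eq:r2}. For \eqref{eq:r3}, choose $a_j$ with $\cS\rho_j(x)=\cS_{a_j}\rho_j(x)$. The points $a_j$ are the left endpoints of at most $d$ intervals $F$ which partition $[\min a_j,\infty)$. For every $j$,
\[
\cS\rho_j(x)\le\sum_{F\subset[a_j,\infty)}\cA_{a_j}\rho_j(Fx)\le\sum_F\cS_{\min F}\rho_j(Fx),
\]
and \eqref{eq:r3} follows.

By \eqref{eq:r3} and the equation for the norm, $G[N_{n_j-s}]\le\cA_dN_0$. By \eqref{eq:r2} and \eqref{eq:r3}, $G[\cS\rho_j]\le\cA_{d^2}\cS G[\rho_j]$. Iterating and using \eqref{eq:comm}, we get
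\[
G[N_{k+n_j-s}]\le(\cA_{d^2}\cS)^k\cA_dN_0\le\cA_{d^{2k+1}}N_k.
\]
Finally, $g_{k+n}\le\cA_{c^{K-k-1}}N_{k+n}(\xi)$ for all $n\ge1$. So \eqref{eq:r1} yields
\[
G^r_s\big((g_{k+n_j-s}/m_j)_j\big)\le\cA_{c^{K-k-1}d^{2k+2}}N_k(\xi)\le g_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:scalar}
If $(g_k)$ is closed and $n,k,l\ge0$, then
\[
N_n\le\min\{1,g_k/g_l\}\,\|\cdot\|_{\ell_1}+\sigma_{n+l-k-1}.
\]
\end{lemma}

\begin{proof}
We have $N_n\le\|\cdot\|_{\ell_1}$, and we may apply $\cS^n$ to the case $n=0$. So it suffices to prove, for fixed $l$ and all $k$, that $\|\cdot\|\le(g_k/g_l)\|\cdot\|_{\ell_1}+\sigma_{l-k-1}$. This holds for $\|\cdot\|_\infty$, by the first term if $k\ge l$ and by the second if $k<l$. Suppose that it holds for $\rho$. Using it with $k+n$ in place of $k$ gives $\cS^n\rho\le(g_{k+n}/g_l)\|\cdot\|_{\ell_1}+\sigma_{l-k-1}$. Since $(g_k)$ is closed and $\delta_r\le1$, the estimate passes to $\Omega_{r,s,a}\rho$.
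\end{proof}

We come to the main estimate. It concerns vectors placed on different levels of a single tree.

\begin{lemma}\label{lem:upper}
For $K\ge0$, $d\ge1$ and $\varepsilon>0$ there is $j_0$ with the following property. Let $J\subset[j_0,\infty)$ be an interval of $d$ integers which is a union of sets $J_r$. Let $s_j\in\{0,\dots,K\}$, $j\in J$, be constant on each of these sets, and let $M\subset\N$ be infinite. Then there is a tree in $M$ such that the vectors
\[
u_j=m_j\mu^{n_j+s_j}\qquad(j\in J)
\]
are disjointly supported and satisfy the following. If $(g_k)$ is closed, $\zeta\in\R^J$, and
\begin{equation}\label{eq:hyp}
G^r_s\big((\zeta_h)_{h\in J_r}\big)\le g_{s+s_j}\qquad\text{whenever }j\in J_r\subset J\text{ and }s\le K_r,
\end{equation}
then $N_k(\sum_j\zeta_ju_j)\le g_k+\varepsilon\|\zeta\|_\infty$ for all $k\le K$.
\end{lemma}

\begin{proof}
Choose $j_0\ge2$ such that $n_{j_0-1}\ge K$ and $\eta=4/m_{j_0-1}$ satisfies $2\eta d^2<\varepsilon$. Note that $\eta\le1$. The levels $l_j=n_j+s_j$ are strictly increasing. Take a tree in $M$ of height $L=\max l_j$, whose root $v$ will be chosen large. Put $\mu_j=\mu^{l_j}$ and $\mu=\mu^L$. We may assume that $\zeta\ge0$ and $\|\zeta\|_\infty=1$.

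Let $z=\sum\zeta_ju_j$ and $\gamma_k=g_k+\eta d^2$. The sequence $(\gamma_k)$ is closed. For an interval $E$ put
\[
R(E)=\sum_{j\in J}m_jR_j(E\mu_j),\qquad \Sigma_k(E)=\sum_{j\in J}\sigma_{l_j-k-1}(E\mu_j).
\]
By Lemma \ref{lem:tree}(2),
\begin{equation}\label{eq:mu}
\mu_j(E)\le\mu(E)+R_j(E\mu_j),\qquad\sum_{j\in J}\mu_j(E)\le d\mu(E)+R(E).
\end{equation}
We prove by induction that, for all $k\ge0$ and all intervals $E$,
\begin{equation}\label{eq:claim}
\|Ez\|\le\gamma_k\mu(E)+2dR(E)+\Sigma_k(E).
\end{equation}
We have $\|Ez\|_\infty\le R(E)$. Suppose that \eqref{eq:claim} holds for $\rho\le\|\cdot\|$. Sum it, with $k+n$ in place of $k$, over the families of subintervals of $E$ that define $\cS^n$. By \eqref{eq:R}, for $n\le n_{\min J-1}$ we obtain
\begin{equation}\label{eq:summed}
\cS^n\rho(Ez)\le\gamma_{k+n}\mu(E)+4dR(E)+\Sigma_k(E).
\end{equation}
Let $\Omega=\Omega_{r,s,a}\rho$. We consider three cases.

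First, let $J_r<J$. Apply \eqref{eq:summed} with $n=n_j-s$, $j\in J_r$. Since $(\gamma_k)$ is closed and $\delta_r\le1/2$, the estimate \eqref{eq:claim} holds for $\Omega$.

Second, let $J_r>J$. Then $\delta_rm_j\le\eta$ for all $j\in J$. By \eqref{eq:mu},
\[
\Omega(Ez)\le\delta_r\|Ez\|_{\ell_1}\le\eta d\mu(E)+R(E),
\]
which is again sufficient.

Third, let $J_r\subset J$. For $j\in J_r$,
\[
m_j^{-1}N_{n_j-s}(Ez)\le\sum_{h\in J}\zeta_h\frac{m_h}{m_j}N_{n_j-s}(E\mu_h).
\]
A term with $h<j$ is at most $\eta\mu_h(E)$. A term with $h>j$ is at most $m_hR_h(E\mu_h)+\eta\mu_h(E)$, by Lemma \ref{lem:rough}. For the term $h=j$ put $\theta=\min\{1,g_k/g_{s+s_j}\}$, which does not depend on $j\in J_r$. By Lemma \ref{lem:scalar} with $l=s+s_j$ and by \eqref{eq:mu}, this term is at most
\[
\theta\zeta_j\mu(E)+R_j(E\mu_j)+\sigma_{l_j-k-1}(E\mu_j).
\]
Adding up and using \eqref{eq:mu} once more,
\[
m_j^{-1}N_{n_j-s}(Ez)\le\theta\zeta_j\mu(E)+\eta d\mu(E)+2R(E)+\sigma_{l_j-k-1}(E\mu_j).
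\]
Now apply $G^r_s$. On the first term use \eqref{eq:hyp} and $\theta g_{s+s_j}\le g_k$. On the other terms use $G^r_s\le\|\cdot\|_{\ell_1}$. This gives \eqref{eq:claim} for $\Omega$ and completes the induction.

It follows that \eqref{eq:summed} holds for $\rho=\|\cdot\|$. Take $E=\N$, $k=0$ and $n\le K$ there. By \eqref{eq:R} and Lemma \ref{lem:tree}(1),
\[
N_n(z)\le g_n+\eta d^2+4d\sum_{j\in J}m_j\Big(\frac4v+\frac1{m_j^2}\Big)+\frac{2d}v.
\]
Since $4d\sum_{j\in J}1/m_j\le\eta d^2$, this is at most $g_n+\varepsilon$ when $v$ is large enough.
\end{proof}

Let $K\ge0$, let $F\subset[b(K),\infty)$ be a nonempty finite set, and let $M\subset\N$ be infinite. A \emph{local copy} for $(K,F,M)$ is a linear map $U\colon X_F\to\spn\{e_i\colon i\in M\}$ with
\[
\tfrac12N_k(\xi)\le N_k(U\xi)\le3N_k(\xi)\qquad(\xi\in X_F,\ k\le K).
\]
We call it \emph{complemented} if there are nonnegative vectors $u_i$ and functionals $u_i^*$, $i\in F$, with the following properties. The $u_i=Ue_i$ are disjointly supported, $\supp u_i^*=\supp u_i$, $u_i^*(u_i)=1$, and
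\[
N_k\Big(\sum_{i\in F}u_i^*(z)e_i\Big)\le2N_k(z)\qquad(z\in c_{00},\ k\le K).
\]

\begin{lemma}\label{lem:glue}
If local copies exist for all $(K,F,M)$, then $X$ embeds into every $X_M$ with $M$ infinite. Suppose that they can be chosen complemented. Then for every infinite $M$ there are disjointly supported $u_i\ge0$ and $u_i^*\ge0$, $i\in\N$, with $\supp u_i^*=\supp u_i\subset M$ and $u_i^*(u_i)=1$, such that
\[
\Big\|\sum\xi_iu_i\Big\|\le36\|\xi\|,\qquad\Big\|\sum u_i^*(z)e_i\Big\|\le24\|z\|\qquad(\xi,z\in c_{00}).
\]
\end{lemma}

\begin{proof}
We choose integers $0=c_0<c_1=1<c_2<\cdots$. Put $F_n=(c_{n-1},c_n]$, $k_1=k_2=0$, and $k_n=\kappa(c_{n-2})$ for $n\ge3$. Given $c_n$, let $U_n$ be a local copy for $(k_n,F_n,M\cap(c_n,\infty))$. Then choose
\[
c_{n+1}\ge\max\{4c_n,\ b(\kappa(c_n))\}
\]
so large that the range of $U_n$ is supported in $F_{n+1}$. This choice ensures that $F_n\subset[b(k_n),\infty)$ for all $n$. Put $U\xi=\sum_nU_nF_n\xi$.

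Let $n$ run through one residue class modulo $3$. The intervals $F_n\cup F_{n+1}$ then satisfy the hypothesis of Proposition \ref{prop:block}, and the $n$-th pair of vectors has to be compared only for $k\le k_n$. Summing over this class we obtain
\[
\Big\|\sum U_nF_n\xi\Big\|\le12\|\xi\|,\qquad\Big\|\sum F_n\xi\Big\|\le8\|U\xi\|.
\]
Adding the three classes gives $\|\xi\|/24\le\|U\xi\|\le36\|\xi\|$. In the complemented case, apply the same argument to the vectors $\sum_{i\in F_n}u_i^*(z)e_i$ and $2F_{n+1}z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AD}]
Let $X$ be given by the simplest scheme. We construct a local copy for $(K,F,M)$. For each $s\le K$ choose a finite set $\Phi_s$ of functionals on $X_F$ with
\[
\tfrac12N_s(\xi)\le\max_{\phi\in\Phi_s}|\phi(\xi)|\le N_s(\xi).
\]
Let $d=\sum_s|\Phi_s|$ and $\varepsilon=2^{-K}$, and take $J$ as in Lemma \ref{lem:upper}. Enumerate the pairs $(s,\phi)$ with $\phi\in\Phi_s$ as $(s_j,\phi_j)_{j\in J}$. With the vectors $u_j$ of that lemma, put
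\[
U\xi=\sum_{j\in J}\phi_j(\xi)u_j.
\]
For $\xi\ne0$ let $(g_k)$ be given by Lemma \ref{lem:closed}. Then $|\phi_j(\xi)|\le g_{s_j}$, which is \eqref{eq:hyp}, and $|\phi_j(\xi)|\le2^K\|\xi\|$. Hence $N_k(U\xi)\le g_k+\|\xi\|\le3N_k(\xi)$ for $k\le K$.

Conversely, $N_k\ge m_j^{-1}N_{k+n_j}$ for all $j$ in this scheme. If $s_j=k$, then Lemma \ref{lem:tree}(3) gives
\[
N_k(U\xi)\ge m_j^{-1}N_{k+n_j}(U\xi)\ge m_j^{-1}\|\phi_j(\xi)u_j\|_{\ell_1}=|\phi_j(\xi)|.
\]
So $N_k(U\xi)\ge N_k(\xi)/2$, and $U$ is a local copy.

By Lemma \ref{lem:glue}, $X$ embeds into every $X_M$. Every infinite-dimensional closed subspace of $X$ contains a copy of a block subspace. By Proposition \ref{prop:ris} with $p=1$ and $q=\infty$, it contains a copy of some $X_M$. Thus $X$ is minimal. The remaining assertions were proved in Section \ref{sec:sub}.
\end{proof}

\section{Complementably minimal asymptotic $\ell_p$ spaces}\label{sec:compl}

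In this section we choose a scheme for which the local copies are complemented.

\begin{thm}\label{thm:main}
Let $1\le p<q\le\infty$. There is a reflexive space $Z$ with a normalized $1$-unconditional basis $(e_i)$, $p$-convex and $q$-concave with constants $1$, such that:
\begin{enumerate}
\item $(e_i)$ is asymptotic $\ell_p$;
\item neither $Z$ nor $Z^*$ contains a subsymmetric basic sequence;
\item $Z$ and $Z^*$ are complementably minimal;
\item every subsequence of $(e_i)$ spans a space isomorphic to $Z$.
\end{enumerate}
\end{thm}

For each $d$ fix a countable set $\mathcal G_d$ of lattice norms on $\R^d$ which contains the $\ell_1$ norm and whose members are bounded by it. We choose it so that every lattice norm $H\le\|\cdot\|_{\ell_1}$ satisfies $G\le H\le2G$ for some $G\in\mathcal G_d$. A scheme is \emph{universal} if, for all $d$ and $K$, every sequence $(G_0,\dots,G_K)$ in $\mathcal G_d$ occurs as $(G^r_0,\dots,G^r_{K_r})$ for infinitely many $r$. Here $\R^{J_r}$ is identified with $\R^d$ in the natural order. Universal schemes exist because there are only countably many such sequences. The list does not refer to the norm of $X$, so its use below involves no circularity.

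\begin{lemma}\label{lem:local}
For a universal scheme there is a complemented local copy for every $(K,F,M)$.
\end{lemma}

\begin{proof}
Let $j_0$ be given by Lemma \ref{lem:upper} for $K$, $d=|F|$ and $\varepsilon=1$. Choose $r\ge j_0$ with $|J_r|=d$ and $K_r=K$ such that, when $F$ is identified with $J_r$,
\[
G^r_s(\xi)\le N_s(\xi)\le2G^r_s(\xi)\qquad(\xi\in X_F,\ s\le K).
\]
Apply Lemma \ref{lem:upper} with $J=J_r$ and all $s_j=0$. Put $U\xi=\sum_j\xi_ju_j$. Let $u_j^*$ be $m_j^{-1}$ times the indicator of level $n_j$ of the tree, so that $u_j^*(u_j)=1$. For $\xi\ne0$ the sequence of Lemma \ref{lem:closed} satisfies $G^r_s(\xi)\le g_s$, which is \eqref{eq:hyp}. Hence $N_k(U\xi)\le g_k+\|\xi\|_\infty\le3N_k(\xi)$ for $k\le K$.

Let $z\in c_{00}$ and $s\le K$. If $w$ is a node of level $s$, then Lemma \ref{lem:tree}(3) gives
\[
|u_j^*(I(w)z)|\le m_j^{-1}\cS_wN_{n_j-s-1}(I(w)z)\qquad(j\in J_r).
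\]
By the equation for the norm, $G^r_s((u_j^*(I(w)z))_j)\le\|I(w)z\|$. The intervals $I(w)$ with $w$ on level $s$ cover the supports of all the $u_j^*$. Summing over $w$ and using Lemma \ref{lem:tree}(3) again, we get
\[
G^r_s\big((u_j^*(z))_j\big)\le\sum_w\|I(w)z\|\le N_s(z).
\]
Thus $N_s(\sum_{i\in F}u_i^*(z)e_i)\le2N_s(z)$. Taking $z=U\xi$ also gives the lower estimate for $U$.
\end{proof}

The last lemma holds for every scheme. Its analogue for Tsirelson's space is in \cite{CJT}.

\begin{lemma}\label{lem:double}
Let $\tau\colon\N\to\N$ be strictly increasing with $\tau(i)\le2i$. Then $(e_{\tau(i)})$ is equivalent to $(e_i)$, both in $X$ and in $Z$.
\end{lemma}

\begin{proof}
Write $x^\tau=\sum x_ie_{\tau(i)}$. It suffices to show that $\|x\|\le\|x^\tau\|\le8\|x\|$, since this passes to $Z$ by the definition of $\Lambda_0$. The first inequality holds because the property $\rho(x)\le\rho(x^\tau)$ is preserved by each $\cS_a$. For the second we prove by induction that $\|x^\tau\|\le2\cA_4N_0(x)$. This is clear for $\|\cdot\|_\infty$. Assume it for $\rho\le\|\cdot\|$.

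Given $a$, put $a'=\lceil a/2\rceil$, $x'=[a',8a')x$ and $x''=[8a',\infty)x$. The coordinates before $a'$ are mapped before $a$. On an interval $[c,2c)$ the $\ell_1$ norm is at most $2\|\cdot\|$. So $\|x'\|_{\ell_1}\le2\cA_3N_0(x')$.

Suppose that $\cS^k\rho(y^\tau)\le2\cA_4N_k(y)$ for all $y$. Since $4a\le8a'$,
\[
\cS_a\cS^k\rho((x'')^\tau)\le2\cA_{4a}N_k(x'')\le2\cS_{8a'}N_k(x'').
\]
Therefore $\cS_a\cS^k\rho(x^\tau)\le\|x'\|_{\ell_1}+2N_{k+1}(x'')\le2\cA_4N_{k+1}(x)$. So the supposition and the displayed estimate hold for all $k$. It follows that
\[
\Omega_{r,s,a}\rho(x^\tau)\le\|x'\|_{\ell_1}+2\,\Omega_{r,s,8a'}\|\cdot\|(x'')\le2\cA_4N_0(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ be the space of Section \ref{sec:sub} for a universal scheme. Only (3) and (4) remain to be proved.

Let $M$ be infinite. Take $u_i$ and $u_i^*$ from Lemmas \ref{lem:glue} and \ref{lem:local}. The products $\nu_i=u_iu_i^*$ are disjointly supported probability vectors. On $\supp u_i$ define
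\[
\tilde u_i=u_i^\alpha\nu_i^{1/q},\qquad\tilde u_i^*=(u_i^*)^\alpha\nu_i^{1/p'},
\]
and let both vanish elsewhere. Since $\alpha+1/q+1/p'=1$, we have $\tilde u_i^*(\tilde u_i)=1$. If $|\xi|\le x^\alpha y$, then
\[
\Big|\sum\xi_i\tilde u_i\Big|\le\Big(\sum x_iu_i\Big)^\alpha\Big(\sum y_i\nu_i^{1/q}\Big),
\]
and the last factor has $\ell_q$ norm $\|y\|_{\ell_q}$. If $|z|\le x^\alpha y$, then H\"older's inequality with exponents $1/\alpha$, $q$ and $p'$ gives
\[
|\tilde u_i^*(z)|\le u_i^*(x)^\alpha\,\|(\supp u_i)y\|_{\ell_q}.
\]
Hence $Ue_i=\tilde u_i$ and $Pz=\sum\tilde u_i^*(z)e_i$ define bounded operators $U\colon Z\to Z_M$ and $P\colon Z_M\to Z$ with $PU=\mathrm{Id}$.

Now let $Y$ be a block subspace of $Z$ or of $Z^*$, and take $M$, $V$ and $Q$ from Proposition \ref{prop:ris}. Then $(PQ)(VU)=\mathrm{Id}_Z$. In the first case $VU$ embeds $Z$ into $Y$ with complemented range. In the second case $(PQ)^*$ embeds $Z^*$ with complemented range, and this range lies in the closed span of $(f_n)$, hence in $Y$. By the principle of small perturbations, every infinite-dimensional closed subspace contains the image of a block subspace under an automorphism of the whole space. This proves (3).

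For (4), let $M$ be infinite and $A=\{2i\colon i\in\N\}\cup\{2i-1\colon i\in M\}$. Apply Lemma \ref{lem:double} to the increasing enumeration of $A$ and to the maps $i\mapsto2i$ and $i\mapsto2i-1$. We get $Z\cong Z_A\cong Z\oplus Z_M$, and in particular $Z\cong Z\oplus Z$. We have seen that $Z_M\cong Z\oplus W$ for some $W$. Therefore
\[
Z_M\cong Z\oplus Z\oplus W\cong Z\oplus Z_M\cong Z.\qedhere
\]
\end{proof}

\section{Applications to uniform convexity and to quotients}

We finish with two consequences of Theorem \ref{thm:main}.

\begin{cor}
For every $1\le p\le\infty$ there is a reflexive, complementably minimal space with an unconditional asymptotic $\ell_p$ basis and no subsymmetric basic sequence. If $1<p<\infty$, it can be chosen uniformly convex and uniformly smooth.
\end{cor}

\begin{proof}
For $p<\infty$ take the space $Z$ with any finite $q>p$. For $p=\infty$ take the dual of the space obtained for $p=1$. A lattice which is $p$-convex and $q$-concave with constants $1$, where $1<p<q<\infty$, is uniformly convex and uniformly smooth \cite[Theorem 1.f.1]{LT2}.
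\end{proof}

\begin{cor}
Every infinite-dimensional quotient of the space $Z$ of Theorem \ref{thm:main} has a complemented subspace isomorphic to $Z$. No such quotient has a subsymmetric basis.
\end{cor}

\begin{proof}
The dual of the quotient is a subspace of $Z^*$. So it contains a complemented copy of $Z^*$ and no subsymmetric sequence. Both assertions follow by reflexivity.
\end{proof}

\begin{rem}
By Proposition \ref{prop:ris} and Theorem \ref{thm:main}(4), every block subspace of $Z$ has a further block subspace isomorphic to $Z$. Isomorphism cannot be replaced here by equivalence of bases. Indeed, Ferenczi and Rosendal \cite{FR1} showed that an asymptotic $\ell_p$ basis which is equivalent to a block sequence of each of its block sequences is equivalent to the unit vector basis of $\ell_p$.
\end{rem}

\begin{rem}
We do not know whether the Argyros--Deliyanni space is complementably minimal, nor whether the spaces of Theorem \ref{thm:main} are prime.
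\end{rem}

\end{document}
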